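\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\n}[1]{\texttt{#1}}
\newcommand{\cl}[2]{\mbox{$[\mathtt{#1}|\mathtt{#2}]$}}
\newcommand{\cls}[2]{\mbox{$[\mathtt{#1}|\mathtt{#2}]^*$}}
\newcommand{\ind}[2]{\mbox{$(\mathtt{#1}|\mathtt{#2})$}}
\newcommand{\fin}[1]{\mbox{$[\mathtt{#1}]$}}
\newcommand{\z}[2]{\mbox{$\langle\mathtt{#1}\rangle_{\mathtt{#2}}$}}

\title{$R(5,5)\leq 48$ from five graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that $R(5,5)\leq 48$. It starts from known
numerical facts about the densest $(4,5)$-graphs of orders $23$ and
$24$, and everything after that is done by hand.
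\end{abstract}

\maketitle

\section{Introduction}
An \emph{$(s,t)$-graph} is a graph with no $s$-clique and no independent
$t$-set. The Ramsey number $R(s,t)$ is the least order for which there is
no $(s,t)$-graph.

\begin{theorem}\label{t:main}
$R(5,5)\leq 48$.
\end{theorem}

Exoo~\cite{Ex89} showed that $R(5,5)\geq 43$, and McKay and
Radziszowski~\cite{MR97} that $R(5,5)\leq 49$. Theorem~\ref{t:main} is due
to Angeltveit and McKay~\cite{AM18}, who listed the $352{,}366$ possible
neighbourhoods of a vertex of degree $24$ and had a computer solve about
two trillion problems of gluing two of them together. They later reached
$R(5,5)\leq 46$ with a much longer computation~\cite{AM24}.

The proof given here needs five neighbourhoods and no gluing program. The
saving comes from looking at three mutually adjacent vertices instead of
two. Its case analysis consists of nine chains of forced moves, involving
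$69$ sets of five vertices, and is printed in full.

Gluing along an edge, and the rules for forced moves, come
from~\cite{AM18}. The use of Goodman's triangle count~\cite{Go59} to find
neighbourhoods with many edges follows~\cite{MR97,AM24}. We also rely on
the published numbers collected in Theorem~\ref{t:known}. Apart from
$R(3,5)$, these were obtained by long computations, so we do not claim a
proof that is free of computers from first principles. They concern only
$(4,5)$-graphs, however. We use no list of graphs from the literature and
no result about $(5,5)$-graphs.

\section{Outline of the proof of Theorem \ref{t:main}}
Write $\cR(s,t,n)$ for the set of $(s,t)$-graphs of order $n$, up to
isomorphism. In a given graph, $N(v)$ is the neighbourhood of $v$, $e(S)$
is the number of edges inside $S$, and $e(S,T)$ is the number between
disjoint sets $S$ and~$T$.

\begin{theorem}\label{t:known}
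\leavevmode
\begin{itemize}
\item[(a)] $R(3,5)=14$ and $R(4,5)=25$.
\item[(b)] A graph in $\cR(4,5,23)$ has at most $122$ edges.
\item[(c)] Exactly five graphs in $\cR(4,5,24)$ have more than $130$ edges.
Two have $132$ edges and three have $131$.
\end{itemize}
\end{theorem}

Part (a) is from~\cite{GG55,MR95}. Parts (b) and (c) are stated
in~\cite[Section~3]{AM24}. In (c), the maximum $132$ and the count of two
go back to~\cite{MR97}, and the count of three was first established by
the catalogue in~\cite{AM18}.

Call a vertex of a $(5,5)$-graph \emph{dense} if it has degree $24$ and its
neighbourhood has more than $130$ edges. We will prove the following.

\begin{prop}\label{p:triangle}
No $(5,5)$-graph has three mutually adjacent dense vertices.
\end{prop}

\noindent\textbf{Step 1:}
We construct the five graphs of Theorem~\ref{t:known}(c).

\smallskip\noindent\textbf{Step 2:}
We show that the neighbourhoods of two adjacent dense vertices can be
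aligned in at most two ways.

\smallskip\noindent\textbf{Step 3:}
We show that these alignments do not fit together around a triangle.

\begin{lemma}\label{l:suffices}
Proposition~\ref{p:triangle} implies Theorem~\ref{t:main}.
\end{lemma}

\begin{proof}
Suppose $F\in\cR(5,5,48)$. As $R(4,5)=25$, all degrees are $23$ or $24$.
Let $W$ be the set of vertices of degree $24$ in $F$, and let $W'$ be the
rest, which have degree $24$ in the complement $\bar F$. For $v\in W$, let
$M(v)$ be the set of its $23$ non-neighbours and put
$\sigma(v)=e(N(v))-e(M(v))$. Define $\sigma$ on $W'$ in the same way
using~$\bar F$.

Let $v\in W$. Summing degrees over $N=N(v)$ and over $M=M(v)$ gives
\begin{align*}
 23\cdot 24+|N\cap W|&=24+2e(N)+e(N,M),\\
 23\cdot 23+|M\cap W|&=2e(M)+e(N,M).
\end{align*}
Subtracting, and using $|N\cap W|+|M\cap W|=|W|-1$, we get
\begin{equation}\label{e:sigma}
 |N(v)\cap W|=\tfrac12|W|+\sigma(v).
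\end{equation}
Write $\sigma(S)=\sum_{v\in S}\sigma(v)$. Then \eqref{e:sigma} gives
$\sigma(W)=\frac12|W||W'|-e(W,W')$. The same formula holds for $W'$ in
$\bar F$, so $\sigma(W)+\sigma(W')=0$.

By Theorem~\ref{t:known}(b), $e(M(v))\geq\binom{23}2-122=131$. Hence
$\sigma(v)\leq1$ if $v$ is dense in $F$ or $\bar F$, and $\sigma(v)\leq-1$
otherwise. So $F$ and $\bar F$ have at least $24$ dense vertices between
them. Each has at most $13$, by Proposition~\ref{p:triangle} and
$R(3,5)=14$, and therefore each has at least~$11$.

Exchanging $F$ and $\bar F$ if necessary, assume that $\sigma(W)\geq0$, and
that $F$ has at least $12$ dense vertices if $\sigma(W)=0$. Let $D$ be the
set of dense vertices of $F$, let $S=W\setminus D$, and put $d=|D|$ and
$s=|S|$. Then $\sigma(S)\leq-s$ and $s\leq\sigma(D)\leq d$. Summing
\eqref{e:sigma} over $D$ and over $S$ and subtracting, we find
\[
 2e(D)-2e(S)=\tfrac12(d^2-s^2)+\sigma(D)-\sigma(S)
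 \geq\tfrac12(d^2-s^2)+2s.
\]
The graph on $D$ has no triangle and no independent $5$-set, so
$2e(D)\leq4d$. Tur\'an's theorem gives $2e(S)\geq s^2/4-s$. Therefore
\[
 s(s-4)\geq 2d(d-8).
\]
Since $s\leq d$ and $11\leq d\leq13$, this forces $s=d\in\{11,12\}$. Then
$\sigma(W)\leq d-s=0$, so $s=d=12$ by our choice of $F$. Now equality holds
in Tur\'an's bound, so $S$ induces four disjoint triangles with no other
edges. To avoid an independent $5$-set, each of the $36$ vertices outside
$S$ must be adjacent to the whole of one of these triangles. But the common
neighbours of a triangle are independent, so there are at most $16$ such
vertices.
\end{proof}

\section{Step 1: The five graphs}
Define graphs $\Gamma_1$ and $\Gamma_2$ on the vertices $x_i,y_i$
($i\in\mathbb Z_{12}$) by joining a pair when $j-i$ has one of the values
below. The last column singles out some edges, which we call
\emph{optional}.
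\[
\begin{array}{c|ccc|c}
 & x_ix_j & y_iy_j & x_iy_j & \text{optional }x_iy_j\\ \hline
\Gamma_1 & \pm1,\pm4 & \pm4,\pm5 & 0,\pm1,\pm2,\pm5 & \pm2\\
\Gamma_2 & \pm1,\pm2,\pm4 & \pm1,\pm2,\pm4 & 0,1,5,6,10 & 0,10
\end{array}
\]
Both graphs are $11$-regular, and translations of the subscripts are
automorphisms. In addition, $\Gamma_1$ admits $x_i\leftrightarrow y_{5i}$
and negation of the subscripts, while $\Gamma_2$ admits
$\tau_t\colon x_i\leftrightarrow y_{t-i}$ for each $t$. By a
\emph{symmetry} we mean a product of these maps. The symmetries preserve
the set of optional edges and are transitive on vertices. Those of
$\Gamma_2$ are just the translations and the $\tau_t$, so exactly one of
them takes a given vertex to~$x_0$.

Label the neighbours of $x_0$ by $\mathbb Z_{11}$ as follows, writing
\n{X} for $10$.
\[
\begin{array}{c|ccccccccccc}
 &0&1&2&3&4&5&6&7&8&9&\mathtt X\\ \hline
\Gamma_1&y_0&y_1&y_{10}&x_4&y_7&x_1&x_{11}&y_5&x_8&y_2&y_{11}\\
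\Gamma_2&x_2&x_{11}&y_1&y_6&x_4&x_{10}&y_0&x_1&y_5&x_8&y_{10}
\end{array}
\]
In both cases they induce the triangle-free graph $C$ in which $p$ is
adjacent to $p+4$, $p+5$, $p+6$ and $p+7$. In $\Gamma_1$, negating the
subscripts negates the labels. The twelve non-neighbours of $x_0$ are named
by letters in Table~\ref{t:letters}.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|llll|llll}
 &\multicolumn{4}{c|}{$\Gamma_1$}&\multicolumn{4}{c}{$\Gamma_2$}\\
 & &\multicolumn{2}{c}{non-neighbours}&opt.&
   &\multicolumn{2}{c}{non-neighbours}&opt.\\ \hline
\n a&$x_2$   &\n{23678X} &\n{defkl}&\n{0j}&$x_3$   &\n{35689X} &\n{cefil}&\n{2g}\\
\n b&$x_{10}$&\n{134589} &\n{cefjl}&\n{0k}&$x_5$   &\n{012569} &\n{fhijk}&\n{8g}\\
\n c&$x_3$   &\n{0458X}  &\n{degil}&\n{17}&$x_6$   &\n{1278X}  &\n{efgjk}&\n{3h}\\
\n d&$x_9$   &\n{01367}  &\n{fghl} &\n{4X}&$x_7$   &\n{03457X} &\n{fghkl}&\n{8i}\\
\n e&$x_5$   &\n{1689X}  &\n{fik}  &\n{4h}&$x_9$   &\n{023468} &\n{hjl}  &\n{ik}\\
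\n f&$x_7$   &\n{1235X}  &\n{hj}   &\n{7i}&$y_2$   &\n{158}    &\n{ijkl} &\n{04}\\
\n g&$x_6$   &\n{0235689}&\n{hi}   &\n{jk}&$y_3$   &\n{134679X}&\n{jk}   &\n{ab}\\
\n h&$y_3$   &\n{01679}  &\n{ijl}  &\n{5e}&$y_4$   &\n{0279X}  &\n{ikl}  &\n{4c}\\
\n i&$y_9$   &\n{0245X}  &\n{kl}   &\n{6f}&$y_7$   &\n{124569X}&         &\n{de}\\
\n j&$y_4$   &\n{1245789}&\n{l}    &\n{ag}&$y_8$   &\n{12478}  &\n{l}    &\n{59}\\
\n k&$y_8$   &\n{234679X}&\n{l}    &\n{bg}&$y_9$   &\n{03567}  &         &\n{1e}\\
\n l&$y_6$   &\n{047}    &         &\n{38}&$y_{11}$&\n{03489}  &         &\n{17}
\end{tabular}
\medskip
\caption{The non-neighbours of $x_0$. Each row gives the vertex, its
non-neighbours in $C$, its non-neighbours among the \emph{later} letters,
and the other ends of its two optional edges.\label{t:letters}}
\end{table}

\begin{lemma}\label{l:five}
A graph in $\cR(4,5,24)$ with more than $130$ edges is $\Gamma_1$ or
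$\Gamma_2$ with at most one optional edge deleted.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:known}(c), it is enough to find five non-isomorphic
$(4,5)$-graphs of this form. The graph $C$ has no triangle, and in no row
of Table~\ref{t:letters} do the later non-neighbours include an independent
triple. So $x_0$ lies in no $4$-clique or independent $5$-set, and by
transitivity $\Gamma_1$ and $\Gamma_2$ are $(4,5)$-graphs. They are not
isomorphic, since the number of letters with seven non-neighbours in $C$ is
three in $\Gamma_1$ and two in~$\Gamma_2$.

Now delete the optional edge from $x_0$ to $2$ in $\Gamma_1$, to $6$ in
$\Gamma_2$, or to \n X in $\Gamma_2$. The common non-neighbours of its ends
are covered by two triangles: \n{aij} and \n{fgk} in the first case,
\n{abg} and \n{eik} in the second, and \n{agh} and \n{cdi} in the third. So
no independent $5$-set is created. The deleted edge, and hence $\Gamma_1$
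or $\Gamma_2$, can be recovered from the two vertices of degree~$10$.
Finally, the six common non-neighbours span ten edges in the second case
and nine in the third. So the three graphs are not isomorphic.
\end{proof}

\section{The structure of a common neighbourhood}
From now on $F$ is any $(5,5)$-graph. For each dense vertex $u$, fix an
identification of the graph on $N(u)$ with a spanning subgraph of
$\Gamma_t$ as in Lemma~\ref{l:five}, and call $t$ the \emph{type} of~$u$.
Given $v\in N(u)$, apply a symmetry taking $v$ to~$x_0$. Every common
neighbour $w$ of $u$ and $v$ then receives a label
$\ell_{uv}(w)\in\mathbb Z_{11}$. For type~$2$ this labelling is determined.
For type~$1$ we are free to negate it.

Suppose that $v$ is also dense, and let $K$ be the graph on
$N(u)\cap N(v)$.

\begin{lemma}\label{l:phi}
We have $\ell_{uv}=\varphi\circ\ell_{vu}$ on $K$, where $\varphi$ is a
rotation $p\mapsto p+s$ or a reflection $p\mapsto s-p$ of $\mathbb Z_{11}$.
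\end{lemma}

\begin{proof}
Each labelling identifies $K$ with $C$, with $C$ minus an edge, or with $C$
minus a vertex. In the second case we recover $C$ from $K$ by joining the
two vertices of degree~$3$, and in the third by adding a vertex adjacent to
the four vertices of degree~$3$. So the labellings differ by an
automorphism of~$C$. Two vertices of $C$ have three common neighbours
exactly when they are consecutive, so every automorphism is a rotation or a
reflection.
\end{proof}

Consider the independent triples
\[
 P_p=\{p,p+1,p+3\},\qquad Q_p=\{p-2,p,p+1\}
\]
of $C$. Each extends to an independent $4$-set by a \emph{fourth vertex},
namely $p+2$ or $p-1$ respectively. The rotation by $s$ adds $s$ to their
subscripts, and the reflection $p\mapsto s-p$ exchanges $P_p$ with
$Q_{s-1-p}$. Call a triple \emph{doubled} if two letters have no neighbour
in it. By Table~\ref{t:letters}, the following triples are doubled by the
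letters shown.
\[
\begin{array}{ll}
\Gamma_1:& P_2\ (\mathtt{fg}),\ P_6\ (\mathtt{hk}),\quad
           Q_4\ (\mathtt{ij}),\ Q_8\ (\mathtt{eg});\\[2pt]
\Gamma_2:& P_1\ (\mathtt{ij}),\ P_3\ (\mathtt{eg}),\ P_9\ (\mathtt{gi}),\quad
           Q_1\ (\mathtt{ci}),\ Q_5\ (\mathtt{ak}),\ Q_9\ (\mathtt{gh}).
\end{array}
\]

\begin{lemma}\label{l:double}
A triple that lies in $K$ together with its fourth vertex cannot be doubled
in both $N(u)$ and $N(v)$.
\end{lemma}

\begin{proof}
Otherwise it has five common non-neighbours in $F$: the fourth vertex and
two letters on each side. Two of these are non-adjacent, which gives an
independent $5$-set.
\end{proof}

\section{Step 2: Gluing two neighbourhoods}

\begin{lemma}\label{l:pair}
If $u$ and $v$ are adjacent dense vertices, then both have type~$2$, and
$\varphi$ is $p\mapsto1-p$ or $p\mapsto6-p$.
\end{lemma}

\begin{proof}
First suppose $K$ has ten vertices. Let $m$ and $m'$ be the labels omitted
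by $\ell_{uv}$ and $\ell_{vu}$, so that $\varphi(m')=m$. The edge from
$x_0$ to $m$ is optional, so $m\in\{2,9\}$ for type~$1$ and $m\in\{6,10\}$
for type~$2$. In all four cases $Q_{m+6}$ is doubled, and so is $P_{m+4}$
unless $m=6$. These triples and their fourth vertices avoid $m$. The same
holds for~$m'$. If $\varphi$ is a rotation, it takes $Q_{m'+6}$ to
$Q_{m+6}$. If it is a reflection, it takes $Q_{m'+6}$ to $P_{m+4}$ and
$P_{m'+4}$ to $Q_{m+6}$. By Lemma~\ref{l:double}, $\varphi$ is a reflection
and $m=m'=6$. Thus both types are $2$ and $\varphi(p)=1-p$.

Now suppose $K$ has eleven vertices. Exchanging $u$ and $v$ inverts
$\varphi$. So we may assume that the type of $u$ is at least that of $v$,
and that a rotation has $0\leq s\leq5$ when the types are equal. If $v$ has
type~$1$, we may also assume that $\varphi$ is a rotation.
Lemma~\ref{l:double} excludes most values of $s$:
\[
\begin{array}{cc|l|l}
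\text{types}&\varphi(p)&\text{excluded }s&\text{remaining }s\\ \hline
1,1&p+s&\{2,6\}-\{2,6\}&1,2,3,5\\
2,1&p+s&\{1,3,9\}-\{2,6\},\ \ \{1,5,9\}-\{4,8\}&0,2,9\\
2,2&p+s&\{1,3,9\}-\{1,3,9\},\ \ \{1,5,9\}-\{1,5,9\}&1\\
2,2&s-p&1+\{1,3,9\}+\{1,5,9\}&1,6,10
\end{array}
\]
Here sums and differences of sets are taken elementwise modulo~$11$. Two of
the eleven remaining cases are those in the statement. We find a $5$-clique
in each of the other nine.

Name the vertices of $K$ by $\ell_{uv}$. Write \n a,\dots,\n l for the
letters in $N(u)$ and \n A,\dots,\n L for those in $N(v)$. The data for a
capital letter are obtained by applying $\varphi$ to the labels in its row
of Table~\ref{t:letters}. Every non-edge of the table or of $C$ is a
non-edge of~$F$. Every edge is an edge of $F$, except for at most one
optional edge on each side. We record deductions as follows.
\begin{itemize}
\item \z{fJ,gJ}{235} says that \n{fJ} and \n{gJ} are edges, because their
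ends have no neighbour in the independent triple \n{235}.
\item \cl{fI}{gJ4} says that \n{fI} is a non-edge, because the other nine
pairs of these five vertices are known to be edges.
\item \ind{bI}{f13} says that \n{bI} is an edge, because the other nine
pairs are known to be non-edges.
\item A star marks a deduction that an optional edge in $N(v)$ is absent.
From then on, all other optional edges in $N(v)$ are known to be present.
Optional edges are never assumed present otherwise.
\end{itemize}
No deduction uses an edge inside $K$. Each chain ends with a $5$-clique.

\begingroup
\raggedright\setlength{\parindent}{0pt}\setlength{\parskip}{7pt}

\textit{Types $1,1$ and $\varphi(p)=p+1$.}\\*
\z{fJ,gJ}{235} \z{gI}{356} \z{gA}{089} \z{gF}{023} \z{kG}{346}
\z{kE}{79X};\\*
\cl{fI}{gJ4} \ind{bI}{f13} \cl{bA}{gIX} \ind{bF}{A34} \cls{FI}{bgX}
\ind{fG}{I13} \cl{kJ}{fG0} \ind{kB}{J9X} \cl{fB}{kG0} \ind{fE}{B2X}
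\fin{fkEG8}.

\textit{Types $1,1$ and $\varphi(p)=p+2$.}\\*
\z{eK,gK}{689} \z{gD}{235} \z{gH}{023} \z{cG}{08X} \z{jG}{457};\\*
\cl{eD}{gK7} \ind{eH}{D89} \cls{H7}{egK} \ind{bD}{e89} \cl{bK}{gD7}
\ind{cK}{b45} \ind{jK}{b45} \fin{cjGK3}.

\textit{Types $1,1$ and $\varphi(p)=p+3$.}\\*
\z{eG,gG}{689} \z{gF}{568} \z{gC}{023} \z{fI,gI}{235} \z{fK}{12X};\\*
\cl{eF}{gG7} \ind{aF}{e68} \cl{aC}{gF1} \ind{aI}{C23} \cls{FI}{ag1}
\ind{fC}{a23} \cl{gK}{fC4} \ind{gA}{K56} \cl{aA}{gI1} \ind{fA}{a2X}
\fin{fgAI4}.

\textit{Types $1,1$ and $\varphi(p)=p+5$.}\\*
\z{aG}{78X} \z{gB}{689} \z{gE,gG}{023};\\*
\cl{aB}{gG1} \ind{aE}{B23} \fin{agEG1}.

\textit{Types $2,1$ and $\varphi(p)=p$.}\\*
\z{iI,iJ}{245} \z{jJ}{124} \z{gH}{679} \z{gK,hK}{79X} \z{aG}{356}
\z{gB}{134} \z{gE}{19X};\\*
\cl{jI}{iJ3} \ind{jK}{I24} \cl{iK}{jJ0} \ind{aK}{i9X} \cl{hH}{gK8}
\ind{hG}{H09} \cls{GK}{ah1} \ind{lH}{h09} \cl{lB}{gH2} \ind{lE}{B89}
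\fin{glEH2}.

\textit{Types $2,1$ and $\varphi(p)=p+2$.}\\*
\z{gA,iA}{19X} \z{gI}{467} \z{iI}{124};\\*
\fin{giAI0}.

\textit{Types $2,1$ and $\varphi(p)=p+9$.}\\*
\z{eG,gG}{346} \z{gE}{467} \z{bG}{019} \z{iD}{19X} \z{iK,jK}{124}
\z{aC}{689} \z{aJ,kJ}{356};\\*
\cl{eE}{gG5} \ind{eA}{E46} \cl{bA}{eGX} \cl{jD}{iK3} \ind{jA}{D14}
\ind{jG}{D14} \cl{kC}{aJ4} \ind{kG}{C36} \ind{kA}{b56} \fin{jkAGX}.

\textit{Types $2,2$ and $\varphi(p)=p+1$.}\\*
\z{aI,kI}{356} \z{hG,hI}{02X} \z{dG}{457} \z{cG}{78X} \z{cB,iB}{12X}
\z{iL}{19X};\\*
\cl{aG}{hI1} \ind{aJ}{G58} \cl{kJ}{aI4} \ind{dJ}{k35} \cl{dI}{aJ1}
\ind{dH}{I03} \cl{cH}{dG6} \ind{cL}{H1X} \fin{ciBL0}.

\textit{Types $2,2$ and $\varphi(p)=10-p$.}\\*
\z{gB,iB}{19X} \z{gE,gG}{467} \z{bG,bI}{019} \z{lI}{089};\\*
\cl{iE}{gB0} \ind{hE}{i2X} \cl{lG}{bIX} \ind{hG}{l09} \fin{ghEG5}.
\par
\endgroup

\medskip
Since $F$ has no $5$-clique, none of these nine cases occurs.
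\end{proof}

\section{Step 3: Going around a triangle}

\begin{proof}[Proof of Proposition~\ref{p:triangle}]
Suppose $u,v,w$ are dense and mutually adjacent. By Lemma~\ref{l:pair},
they all have type~$2$. The symmetry of $\Gamma_2$ that takes $x_i$ to
$x_0$ takes $x_0$ to $x_{-i}$, and the one that takes $y_t$ to $x_0$ is
$\tau_t$, which takes $x_0$ to~$y_t$. In terms of labels,
\[
 \ell_{uw}(v)=\iota(\ell_{uv}(w)),\qquad\text{where }
 \iota=(0\;5)(1\;7)(4\;9),
\]
and likewise for any ordering of $u,v,w$. Put $p_1=\ell_{uv}(w)$,
$p_2=\ell_{vw}(u)$ and $p_3=\ell_{wu}(v)$. By Lemma~\ref{l:pair}, each
$p_i$ is $1-\iota(p_{i+1})$ or $6-\iota(p_{i+1})$, with subscripts
modulo~$3$. These two maps are as follows.
\[
\begin{array}{c|ccccccccccc}
p&0&1&2&3&4&5&6&7&8&9&10\\ \hline
1-\iota(p)&7&5&10&9&3&1&6&0&4&8&2\\
6-\iota(p)&1&10&4&3&8&6&0&5&9&2&7
\end{array}
\]
Draw an arc from each $p$ to the two entries below it. The only closed
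walks of length three are those that repeat the loop at $3$ or the loop
at~$6$. Hence $p_1=p_2=p_3=q$ for some $q\in\{3,6\}$. On each of the three
edges $\varphi$ is a reflection fixing $q$, so $\varphi(p)=2q-p$.

Each edge of $\Gamma_2$ lies in four triangles, and deleting another edge
destroys at most one of them. So $u,v,w$ have a common neighbour $z$. In
each of the six labellings, $z$ has a label $q+j$ with $j\in\{4,5,6,7\}$.
We follow $j$ along the cycle
\[
 \ell_{uv}\to\ell_{vu}\to\ell_{vw}\to\ell_{wv}\to\ell_{wu}\to\ell_{uw}
 \to\ell_{uv}.
\]
The first, third and fifth steps apply $\varphi$, which acts on $j$ as
$\alpha=(4\;7)(5\;6)$. The other steps apply $\tau_6$ if $q=3$, and
$\tau_0$ if $q=6$. The vertices labelled $q+4,\dots,q+7$ are
$x_1,y_5,x_8,y_{10}$ in the first case and $y_{10},x_2,x_{11},y_1$ in the
second, so in both cases these steps act on $j$ as $\beta=(4\;5)(6\;7)$.

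After all six steps $j$ must return to its starting value. But
$(\beta\alpha)^3=(4\;6)(5\;7)$ has no fixed point, a contradiction.
\end{proof}

Theorem~\ref{t:main} now follows from Lemma~\ref{l:suffices}.

\end{document}
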